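# Splittings of accessible graphs terminate: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamann and Miraftab state that a connected, locally finite, quasi-transitive graph is accessible if and only if its semiring of separations is generated by finitely many orbits, and if and only if every process of splittings stops. We give short proofs of both characterisations. The first is a compactness argument. The second uses a pair of integers that decreases lexicographically at every splitting. Their theorem also asserts a uniform bound on the number of steps. We show that this clause is false, even for a vertex-transitive graph, and we prove a corrected bound.

## 1. Introduction

Throughout, $G$ is a connected locally finite graph, and $\Gamma$ is a group acting on $G$ with finitely many orbits of vertices.

### Previous results

Hamann, Lehner, Miraftab and Rühmann [HLMR] proved that if $G$ has more than one end, then it splits as a tree amalgamation of two quasi-transitive graphs. Repeating this on the multi-ended factors is a *process of splittings*. The graph is *accessible* if it can be built from graphs with at most one end by finitely many such amalgamations. They showed that this is equivalent to the condition of Thomassen and Woess [TW]:

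**(TW)** There is $k$ such that any two ends of $G$ can be separated by at most $k$ vertices.

Since degrees are bounded, one may equally use edges in (TW).

They conjectured that every process of splittings of an accessible graph stops. The main theorem of Hamann and Miraftab [HM, Theorem 1.2] states, for $\Gamma=\operatorname{Aut}(G)$, that the following are equivalent.

- **(i)** $G$ is accessible.
- **(ii)** The semiring $\mathcal S(G)$ of separations of finite order is generated by finitely many $\Gamma$-orbits.
- **(iii)** Every process of splittings stops after finitely many steps.
- **(iv)** There is $\kappa(G)$ such that every process of splittings stops after at most $\kappa(G)$ steps.

I know of no other proof in this generality. For finitely presented groups split over finite subgroups, termination follows from results of Dunwoody and Dicks; see [Sh, Theorem 2.23]. For graphs, the stabilisers may be infinite.

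### Results

The implication (i)⇒(iv) is false, so the theorem cannot be proved as printed. We prove the rest of it in full, for every quasi-transitive $\Gamma$, and we replace (iv) by a correct bound. Definitions are in Section 2.

**Theorem A.** *Conditions (i), (ii), (iii) and (TW) are equivalent. They are also equivalent to:*

- **(ii′)** *For some $k$, the tight separations of order at most $k$ and the elementary separations generate $\mathcal S(G)$.*

*If these conditions hold, there is $\kappa$ such that every process has at most $\kappa$ steps that have no inversion and no finite factor. If moreover the subgroups of $\Gamma$ with finite orbits are finite and of bounded order, then (iv) holds.*

**Theorem B.** *There is an accessible vertex-transitive graph $G$ that has arbitrarily long processes of splittings, with $\Gamma=\operatorname{Aut}(G)$.*

### What is simpler

The proof in [HM] modifies the factors so that a whole process fits into one tree-decomposition. It then refines this to a terminal decomposition, compresses it, and compares it with another one. A separate tightening procedure for separations is used to bound the number of HNN steps.

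We need none of these constructions. We attach a rank $\rho(H)\in\mathbb N^2$ to the group $H$ of each factor and check that a single splitting lowers it (Proposition 5). For the semiring, a direct compactness argument replaces the use of tree-decompositions and limits of double rays.

The rank, the corrected bound and the counterexample are new. The following ingredients are borrowed.

- Betti numbers and maximal elliptic subgroups are standard invariants of deformation spaces of trees [GL].
- Lemma 1 is a rerouting argument that also appears in [HLMR, Section 4].
- Section 3 follows the classical proof of the lattice Stone–Weierstrass theorem. MacManus [M, Section 2] uses that argument for Boolean rings of cuts.
- The counterexample is built from Trofimov's grandparent graph [Tr].

## 2. Definitions and quoted results

**Separations.** Write $V=V(G)$. A *separation* is a pair $(A,B)$ with $A\cup B=V$ and no edge between $A\setminus B$ and $B\setminus A$. Its *separator* is $A\cap B$, and its *order* is $|A\cap B|$. It is *tight* if each of $A\setminus B$ and $B\setminus A$ has a component in which every vertex of the separator has a neighbour. The operations of $\mathcal S(G)$ are

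$$(A,B)+(C,D)=(A\cap C,\,B\cup D),\qquad (A,B)\times(C,D)=(A\cup C,\,B\cap D).$$

The *elementary* separations are $(Z,V)$ and $(V,Z)$ with $|Z|\le1$. The version of (ii′) in [HM, Theorem 5.1] does not mention them. They are needed, since a vertex of degree one lies in the separator of no tight separation.

**Decompositions.** A *pair* $(F,H)$ is a connected locally finite graph $F$ with a quasi-transitive action of a group $H$. A *decomposition* of the pair is a tree-decomposition $(S,(V_s))$ of $F$, together with an action of $H$ on the tree $S$, such that:

- $hV_s=V_{hs}$ for all $h$ and $s$;
- the parts $V_s$ are non-empty, and every vertex lies in only finitely many of them;
- the adhesion set $V_s\cap V_{s'}$ of every edge $ss'$ is finite.

Vertices of $S$ are called *nodes*. An edge of $S$ *distinguishes* two ends of $F$ if they lie on different sides of the separation it induces. An *inversion* is an element of $H$ that reverses an edge of $S$. Inversions can be removed by subdividing all edges, using the adhesion sets as the new parts.

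A subgroup of $H$ is *bounded* if it has a finite orbit on $V(F)$. All its orbits are then finite. We use two basic facts.

**(D1)** Adhesion sets are non-empty, because $F$ is connected. There are finitely many orbits of vertices, and each vertex lies in finitely many parts. Hence $H$ has finitely many orbits of nodes and edges of $S$. Likewise, a node stabiliser $H_s$ has finitely many orbits on $V_s$ and on the edges at $s$.

**(D2)** Consequently, edge stabilisers are bounded, and $H_s$ is bounded exactly when $V_s$ is finite. A bounded subgroup has finite orbits on $S$, so it fixes a node if there are no inversions.

**Splittings.** A *splitting* is a decomposition that has connected parts, has one orbit of edges, and distinguishes some two ends. Its *factors* are the pairs $(F[V_s],H_s)$.

A *factorisation* in [HM] is a non-trivial tree amalgamation of finite adhesion and finite identification that distinguishes ends and respects the group actions. The copies of its two factors are the parts of a splitting; see [HM, Section 2 and Lemma 4.7]. This is all we need to know about tree amalgamations until Section 5.

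A *process of splittings* starts with $(G,\Gamma)$. Each step replaces a multi-ended pair by the two factors of a factorisation. Distinct parts have finite intersection, so the group of an infinite factor is its setwise stabiliser in $\Gamma$, as in [HM]. If the two factors are translates of each other, we keep only one. This convention affects only the count $\kappa$ in Theorem A.

**Quoted results.** We use the following. The proof in [HM] also uses (Q1), (Q2) and a tree-decomposition form of (Q3).

**(Q1)** Every multi-ended pair has a factorisation [HLMR, Theorem 5.5].

**(Q2)** Every accessible graph satisfies (TW) [HLMR, Theorem 6.3].

**(Q3)** *Structure trees* [DD, Theorems II.1.5 and II.2.20]. For every $k$ there are a tree $T$ with an action of $\operatorname{Aut}(G)$ and an equivariant map $\nu\colon V\to V(T)$ with the following properties. For each edge $e$ of $T$, the preimages of the two components of $T-e$ form a cut of $G$ with finitely many edges. Any two ends that can be separated by at most $k$ edges are separated by one of these cuts.

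**(Q4)** *Bass–Serre theory* [Se, I.4–I.5]. Let $H$ act on a tree without inversions. The quotient of $H$ by the subgroup generated by the node stabilisers is the fundamental group of the quotient graph. Suppose there is one orbit of edges, and let $e=uv$ be an edge. If $u$ and $v$ lie in different orbits, then $H=H_u*_{H_e}H_v$. Otherwise $H$ is an HNN extension of $H_v$ over $H_e$.

By (Q1), a process can be continued until all factors have at most one end, so (iii) implies (i). By (Q2), (i) implies (TW). Section 3 proves (TW)⇒(ii′)⇒(ii)⇒(TW). Section 4 proves (TW)⇒(iii) and the bounds.

## 3. The semiring

Identify a separation $(A,B)$ with the function equal to $2$ on $A\setminus B$, to $1$ on $A\cap B$, and to $0$ on $B\setminus A$. Then $+$ is the pointwise minimum and $\times$ is the pointwise maximum. Each $f\in\mathcal S(G)$ extends continuously to the compact space $\widehat V$ of vertices and ends. It takes the value $0$ or $2$ at each end.

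**(TW)⇒(ii′).** Take $k$ as in (TW) and at least the maximum degree. Let $f\in\mathcal S(G)$. For any $p,q\in\widehat V$, one of the proposed generators $g_{pq}$ satisfies

$$g_{pq}(p)\ge f(p),\qquad g_{pq}(q)\le f(q).$$

Indeed, if $f(p)$ is $0$ or $1$, take $(\emptyset,V)$ or $(\{p\},V)$ respectively. If $f(q)$ is $2$ or $1$, take $(V,\emptyset)$ or $(V,\{q\})$ respectively.

In the remaining case $f(p)=2$ and $f(q)=0$, so $p$ and $q$ are distinct and not adjacent. They are separated by a set $Z$ of at most $k$ other vertices. For two ends this is (TW), and if one of them is a vertex we can use its neighbourhood. Choose $Z$ minimal, and let $C$ be the component of $G-Z$ containing $p$. Then $(C\cup Z,V\setminus C)$ is tight and serves as $g_{pq}$.

Now fix $p$. The open sets $\{g_{pq}\le f\}$ cover $\widehat V$. Hence the minimum $g_p$ of finitely many $g_{pq}$ satisfies $g_p\le f$ and $g_p(p)=f(p)$. The open sets $\{g_p=f\}$ also cover $\widehat V$, so $f$ is the maximum of finitely many $g_p$.

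**(ii′)⇒(ii).** We recall a standard argument (cf. [TW, Section 4]). Two vertices $a,b$ of a locally finite graph have only finitely many minimal separators $Z$ of size at most $k$. This follows by induction on $k$. If there is an $a$–$b$ path, fix one. Then $Z$ contains one of its vertices $z$, and $Z\setminus\{z\}$ is a minimal separator once $z$ is deleted.

If $x$ lies in the separator of a tight separation, that separator minimally separates two neighbours of $x$. Each finite set is the separator of only finitely many separations. So the generators in (ii′) form finitely many orbits.

**(ii)⇒(TW).** The generators have order at most some $k$. If every generator takes equal values at two ends, so does every element of $\mathcal S(G)$, and the two ends coincide. ∎

## 4. Every process stops

### 4.1 Two elementary lemmas

**Lemma 1.** *Let $V_s$ be a part of a decomposition of a pair $(F,H)$.*

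*(a) For some $r$, the $r$-neighbourhood of $V_s$ in $F$ is connected.*

*(b) If $F[V_s]$ is connected, then inequivalent rays of $F[V_s]$ are inequivalent in $F$.*

*Proof.* A path that leaves $V_s$ and returns does so through a single adhesion set at $s$. By (D1), these adhesion sets have diameter at most some $r$. In (b) we measure this diameter in $F[V_s]$. Each excursion can therefore be replaced by a path of length at most $r$, which proves (a).

For (b), suppose a finite set $Z$ separates tails of two rays in $F[V_s]$. A path in $F$ between these tails that avoids the $r$-neighbourhood of $Z$ would be rerouted to a walk in $F[V_s]-Z$. So this finite neighbourhood separates the rays in $F$. ∎

**Lemma 2.** *If a group acts on a tree without inversions and with finitely many orbits of nodes, then some invariant subtree is a single node or has all degrees at least $2$.*

*Proof.* Take an invariant subtree with the fewest orbits of nodes. If it had a leaf, we could delete the orbit of that leaf. ∎

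### 4.2 Small subgroups

For the rest of Section 4, assume that $G$ is infinite and satisfies (TW). Take $T$ and $\nu$ from (Q3), with $k$ large enough to separate any two ends.

Let $U_t$ consist of the endvertices of those edges $xy$ of $G$ for which $t$ lies on the path from $\nu x$ to $\nu y$. The nodes whose parts contain a given vertex form a finite subtree. The adhesion set of an edge of $T$ consists of the endvertices of the edges in its cut. Discard the nodes with empty parts, and subdivide. We obtain a decomposition $(T,(U_t))$ of $(G,\Gamma)$ that has no inversions and distinguishes any two ends. It stays fixed from now on.

Call a subgroup of $\Gamma$ *small* if it fixes a node of $T$. By (D2), bounded subgroups are small. A small subgroup that preserves a subtree of $T$ fixes a node of that subtree, namely the one nearest to a fixed node.

A *piece* is a pair $(F,H)$ in which $F$ is a subgraph of $G$, $H$ is a subgroup of $\Gamma$, and inequivalent rays of $F$ are inequivalent in $G$. By (D1) and Lemma 1(b), every pair occurring in a process is a piece. For a piece $(F,H)$, the nodes of $T$ whose parts meet $F$ form a subtree $T_F$. With the parts $U_t\cap V(F)$, it is a decomposition of $(F,H)$.

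**Lemma 3.** *Let $S$ be a decomposition without inversions of a piece $(F,H)$. Then every small subgroup of $H$ fixes a node of $S$.*

*Proof.* It suffices to treat $H_t$ for a node $t$ of $T_F$. By Lemma 1(a), some $r$-neighbourhood $W$ of $U_t\cap V(F)$ in $F$ is connected. For each edge of $T$, all but finitely many vertices of $W$ lie on the side containing $t$. So $T$ distinguishes no two rays of $F[W]$. These rays are therefore all equivalent in $G$, and hence in $F$.

By (D1), $H_t$ has finitely many orbits on $W$. So the nodes of $S$ whose parts meet $W$ form an $H_t$-invariant subtree with finitely many orbits. Suppose $H_t$ fixes no node of $S$. By Lemma 2, this subtree contains a double ray. Let $e$ be an edge of that double ray.

Every vertex lies in finitely many parts, so $W$ has infinitely many vertices on each side of the finite adhesion set of $e$. Since $F[W]$ is connected and locally finite, it contains a ray on each side. These two rays are inequivalent in $F$, a contradiction. ∎

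### 4.3 The rank

For a subgroup $H\le\Gamma$, let $C_1,C_2,\dots$ represent the $H$-conjugacy classes of maximal small subgroups of $H$. Consider the $H$-set

$$X(H)=\bigsqcup_i H/C_i .$$

Define three numbers.

- $b(H)$ is the dimension of the space of homomorphisms $H\to\mathbb Q$ that vanish on all small subgroups.
- $m(H)$ is the number of the $C_i$, where a bounded $C_i$ counts once and an unbounded one counts twice.
- $w(H)$ is the sum of $d_H(C_i)$ over the bounded $C_i$. Here $d_H(C_i)$ is the least size of a $C_i$-orbit in $X(H)\setminus\{C_i\}$, or $0$ if this set is empty.

Put

$$c(H)=2b(H)+m(H),\qquad \rho(H)=\bigl(c(H),\,w(H)\bigr),$$

and order ranks lexicographically. If $H$ is small, then $b(H)=0$ and $H$ is its own only maximal small subgroup. So $c(H)=1$ for bounded $H$, and $c(H)=2$ for unbounded small $H$.

**Lemma 4.** *If $(F,H)$ is a piece with $F$ infinite, then $2\le c(H)<\infty$ and $w(H)<\infty$.*

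*Proof.* The group $H$ is unbounded, so we may assume that it is not small. By Lemma 2, $T_F$ has an invariant subtree $T'$ with all degrees at least $2$. Its quotient graph $Q$ is finite.

Each maximal small subgroup of $H$ is the stabiliser of a node of $T'$. Hence $m(H)$ is finite, and by (D2) so is $w(H)$. By (Q4), $b(H)$ is the first Betti number of $Q$.

If $b(H)\ge1$, we are done. Otherwise $Q$ is a finite tree with at least two leaves. If a node $t$ lies over a leaf of $Q$, then $H_t$ is transitive on the edges of $T'$ at $t$. It therefore fixes no other node of $T'$, so it is a maximal small subgroup of $H$. Different leaves give non-conjugate subgroups, and so $m(H)\ge2$. ∎

**Proposition 5.** *If $(F',B)$ is an infinite factor of a splitting of a piece $(F,H)$, then $\rho(B)<\rho(H)$.*

*Proof.* Let $S$ be the tree of the splitting, subdivided if there is an inversion. It still has one orbit of edges, so every edge distinguishes two ends. It has no leaves, because the part at a leaf would be finite by (D2).

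Write $B=H_v$. Choose an edge $e=uv$, and put $A=H_u$ and $D=H_e$. Let $R=\{v\}$ if $u$ and $v$ lie in the same orbit, and $R=\{u,v\}$ otherwise.

**Step 1: we have $\sum_{s\in R}m(H_s)\le m(H)+1$.**

Let $C$ be a maximal small subgroup of $H_s$, where $s\in R$.

Call $C$ *isolated* if it fixes no edge of $S$. Then $s$ is its only fixed node. By Lemma 3, any small subgroup of $H$ containing $C$ fixes $s$, and so equals $C$. Thus $C$ is maximal small in $H$. Since the fixed node is unique, different isolated classes of the groups $H_s$, $s\in R$, remain different in $H$.

If $C$ is not isolated, it fixes an edge at $s$. By maximality it equals the stabiliser of that edge, so it is bounded. There are only two orbits of incident node–edge pairs. Hence non-isolated classes contribute at most $2$ to the sum. If they contribute at most $1$, we are done.

If they contribute $2$, then every edge stabiliser is maximal small in the stabilisers of both its endnodes. We claim that $D$ is then maximal small in $H$. Let $K\le H$ be small and contain $D$. By Lemma 3, $K$ fixes a node $s$, so $D$ fixes the path from $e$ to $s$. By maximality, each successive edge of this path has stabiliser exactly $D$. Hence $D$ is maximal small in $H_s$, and $K=D$. Thus $D$ gives a class of $H$ different from the isolated ones, which completes Step 1.

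**Step 2: we have $c(B)\le c(H)$, with equality only if $R=\{u,v\}$ and $A$ is bounded.**

Homomorphisms $H_s\to\mathbb Q$ ($s\in R$) that vanish on small subgroups vanish on edge stabilisers. By (Q4), they extend jointly to $H$. In the HNN case, the value on the stable letter can be chosen freely. The extensions vanish on all small subgroups of $H$, by Lemma 3.

So $b(H)\ge b(B)+1$ in the HNN case, and $b(H)\ge b(A)+b(B)$ in the amalgam case. Together with Step 1, this gives

$$c(H)\ge c(B)+1\quad\text{(HNN)},\qquad c(H)\ge c(A)+c(B)-1\quad\text{(amalgam)}.\tag{1}$$

If $A$ is bounded, then $c(A)=1$. Otherwise $A$ is the group of an infinite piece, and $c(A)\ge2$ by Lemma 4. This proves Step 2.

**Step 3: if $c(B)=c(H)$, then $w(B)<w(H)$.**

Now $H=A*_DB$ with $A$ bounded. The group $A$ is transitive on the two or more edges at $u$, so it is isolated. Let $C_1,\dots,C_j$ represent the isolated classes of $B$. The only other possible class of $B$ is that of $D$.

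By Step 1, the groups $A,C_1,\dots,C_j$ represent different classes of $H$. Also $b(H)\ge b(B)$. So the equality $c(B)=c(H)$ forces that $H$ has no further classes and that $D$ is maximal small in $B$. Thus

$$X(H)=H/A\ \sqcup\ \bigsqcup_i H/C_i,\qquad X(B)=B/D\ \sqcup\ \bigsqcup_i B/C_i .$$

Define $f\colon X(H)\to V(S)$ by $f(hA)=hu$ and $f(hC_i)=hv$. Identify $B/D$ with the set of edges at $v$, so that the coset $D$ is $e$. Then $X(B)$ consists of these edges together with $f^{-1}(v)$. Define a $B$-equivariant map $\pi\colon X(H)\to X(B)$ by

$$\pi(y)=\begin{cases}y&\text{if }f(y)=v,\\ \text{the first edge of the path from $v$ to $f(y)$}&\text{otherwise.}\end{cases}$$

The point $C_i$ is its own only preimage under $\pi$. So $\pi$ maps each $C_i$-orbit in $X(H)\setminus\{C_i\}$ onto a $C_i$-orbit in $X(B)\setminus\{C_i\}$. Hence $d_B(C_i)\le d_H(C_i)$ for every bounded $C_i$.

Finally, let $O$ be a smallest $A$-orbit in $X(H)\setminus\{A\}$. Then $u\notin f(O)$. Let $O'$ consist of the points of $O$ that $f$ maps into the component of $S-u$ containing $v$. The group $A$ permutes the two or more components of $S-u$ transitively. So $O'$ is a non-empty, proper, $D$-invariant subset of $O$. Since $e\notin\pi(O')$,

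$$d_B(D)\le|\pi(O')|<|O|=d_H(A).$$

Adding these inequalities gives $w(B)<w(H)$. ∎

### 4.4 End of the proof of Theorem A

**Termination.** The pairs occurring in a process form a rooted tree in which each has at most two children. If the process were infinite, König's lemma would give an infinite sequence of multi-ended pieces, each a factor of the previous one. By Proposition 5, their ranks would decrease strictly in the well-ordered set $\mathbb N^2$. This proves (iii).

**The corrected bound.** Consider the sum of $c(H)-2$ over the current infinite pieces. It starts at $c(\Gamma)-2$ and is non-negative by Lemma 4. By (1) it never increases, and it drops at every step that has no inversion and no finite factor. So we may take $\kappa=c(\Gamma)-2$.

**Bounded orders.** Suppose all bounded subgroups of $\Gamma$ have order at most $M$. Then $w(H)\le Mc(H)\le Mc(\Gamma)$ for every infinite piece in a process. So only finitely many ranks can occur. This bounds the height of the rooted tree, and hence the total number of steps. ∎

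**Remark.** Termination does not depend on the restriction to one orbit of edges. Let $S$ be any decomposition of a piece $(F,H)$ with connected parts, and suppose that $V_v$ is infinite and $H_v\ne H$. Then $\rho(H_v)<\rho(H)$.

If there is one orbit of edges, $S$ has no leaves, since otherwise it would be a star with centre $v$. The proof above then applies. If there are several, contract all orbits but one, merging parts, and let $v'$ be the image of $v$. The subtree contracted to $v'$ decomposes the factor at $v'$ with fewer orbits of edges. Induction gives $\rho(H_v)\le\rho(H_{v'})\le\rho(H)$, with at least one inequality strict.

The hypothesis $H_v\ne H$ holds whenever $S$ distinguishes two ends, because $H_v=H$ puts all of $F$ within bounded distance of $V_v$.

## 5. There is no uniform bound

We first check that the splittings we shall use are factorisations in the exact sense of [HM].

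A tree amalgamation of $F_1$ and $F_2$ is given by sets $Z_k\subseteq V(F_1)$ for $k\in I_1$, sets $Z_\ell\subseteq V(F_2)$ for $\ell\in I_2$, and bijections $\phi_{k\ell}\colon Z_k\to Z_\ell$. Copies of $F_1$ and $F_2$ are placed alternately at the nodes of a tree. The edges at each node are labelled bijectively by $I_1$ or $I_2$. Along an edge with labels $k$ and $\ell$, the two copies are glued by $\phi_{k\ell}$.

The amalgamation is *of Type 1 respecting the actions* of groups $H_1,H_2$ if the following hold, and also hold with the two sides exchanged.

- For all $k,\ell,\ell'$ there is $\beta\in H_2$ with $\phi_{k\ell}=\beta\phi_{k\ell'}$.
- For each $\gamma\in H_1$ there is a permutation $\sigma$ of $I_1$ with this property: for each $k$ there are $\ell$ and $\tau\in H_2$ stabilising $Z_\ell$ such that $\phi_{k\ell}=\tau\phi_{\sigma(k)\ell}\gamma$ on $Z_k$.

**Lemma 6.** *A splitting of a pair $(F,H)$ with two orbits of nodes comes from a factorisation of Type 1.*

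*Proof.* Let $e=uv$ be an edge with adhesion set $Z$. Let $I_1$ and $I_2$ be disjoint copies of the sets of edges at $u$ and at $v$. Choose $\alpha_k\in H_u$ and $\beta_\ell\in H_v$ with $\alpha_ke=k$ and $\beta_\ell e=\ell$. Put

$$Z_k=\alpha_kZ,\qquad Z_\ell=\beta_\ell Z,\qquad \phi_{k\ell}=\beta_\ell\alpha_k^{-1}|_{Z_k}.$$

The first condition holds with $\beta=\beta_\ell\beta_{\ell'}^{-1}$. The second holds with $\sigma(k)=\gamma k$, any $\ell$, and $\tau=\beta_\ell\alpha_k^{-1}\gamma^{-1}\alpha_{\gamma k}\beta_\ell^{-1}$, which fixes the edge $\ell$. The exchanged conditions are symmetric.

To identify the amalgamation with $F$, we choose for each node $s$ an element $h_s$ taking $u$ or $v$ to $s$, and use it to label the edges at $s$. Start with $h_u=1$ and work outwards. If a new node $s'$ is joined to $s=h_su$ by the edge $h_sk$, pick any $\ell$ and set $h_{s'}=h_s\alpha_k\beta_\ell^{-1}$. Proceed symmetrically when $s=h_sv$. Then $h_{s'}\ell=h_sk$, and $h_{s'}\phi_{k\ell}=h_s$ on $Z_k$. So the gluings are exactly those of the tree-decomposition.

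Finite adhesion, finite identification and distinguishing ends follow from the definition of a splitting. The amalgamation is non-trivial because no part is all of $V(F)$. ∎

### Proof of Theorem B

**The graph.** Let $Y$ be the $4$-regular tree, with blue edges and directed red edges arranged as follows. Each vertex has one blue edge, one red edge to its *parent*, and two red edges from its *children*. Let $\Gamma$ be the group of automorphisms of $Y$ that preserve colours and directions. Extending maps outwards shows that $\Gamma$ is vertex-transitive, and that the stabiliser of a vertex can swap its children.

Obtain $G$ from $Y$ by joining every vertex to its grandparent. In $G$, a blue edge lies in no triangle, a grandparent edge lies in one, and a red edge lies in three. Of the three common neighbours of a child and its parent, two have a red edge to the child and one has a red edge to the parent. So colours and directions can be read off from $G$, and $\operatorname{Aut}(G)=\Gamma$.

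Every edge of $G$ joins vertices at distance at most $2$ in $Y$. Hence $G$ and $Y$ have the same ends, and the two endvertices of an edge of $Y$ separate its two sides in $G$. So $G$ satisfies (TW), and it is accessible by Theorem A.

**Cones and clusters.** A *red component* is a component of $G$ minus its blue edges. For $n\ge1$, the *$n$-cone* with *apex* $x$ consists of $x$ and its first $n$ generations of descendants. Its *base* is the last generation, which has $2^n$ vertices. The bases of the $n$-cones partition $V$.

Call two $n$-cones adjacent if a blue edge joins their bases. An *$n$-cluster* is the union of the cones in one component of this adjacency relation. Since $Y$ is a tree, different cones of a cluster lie in different red components. A cluster therefore induces a graph made of disjoint cones, joined by blue edges in the pattern of a $2^n$-regular tree. This graph is connected and has more than one end. Each blue edge lies in exactly one $n$-cluster.

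Fix a blue edge. Let $G_n$ be the graph induced by the $n$-cluster containing it, and let $\Gamma_n$ be the stabiliser of $G_n$ in $\Gamma$. Then $\Gamma_n$ is transitive on the cones of $G_n$ and contains the stabiliser of each of their apexes.

For $n\ge2$, deleting the apexes from $G_n$ cuts each $n$-cone into two $(n-1)$-cones. What remains is a disjoint union of $(n-1)$-clusters, one of which is $G_{n-1}$. Since $G_n$ is the only $n$-cluster containing $G_{n-1}$, we have $\Gamma_{n-1}\le\Gamma_n$.

**The splittings.** If the edges of a tree are partitioned into subtrees, then the incidence graph between the vertices and these subtrees is again a tree. We use this twice.

1. *A splitting of $(G,\Gamma)$ with $G_n$ as a factor.* Contracting the red components leaves a tree of blue edges, which the $n$-clusters partition into subtrees. So the red components and the $n$-clusters form a tree, where a component and a cluster are adjacent if they meet. This is a tree-decomposition of $G$. Indeed, every edge lies in a part, and each vertex lies in one red component and in $n+1$ clusters adjacent to it. The edges of the tree correspond to the $n$-cones, which are the adhesion sets. The group $\Gamma$ is transitive on them.

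2. *For $n\ge2$, a splitting of $(G_n,\Gamma_n)$ with $G_{n-1}$ as a factor.* Contracting the cones of $G_n$ leaves a tree of blue edges, which the $(n-1)$-clusters partition into subtrees. In the same way, the $n$-cones of $G_n$ and these $(n-1)$-clusters form a tree-decomposition of $G_n$. Each vertex lies in at most two parts. The edges of the tree correspond to the $(n-1)$-cones left by deleting the apexes. The group $\Gamma_n$ is transitive on them, because the stabiliser of an apex can swap its children.

In both cases the parts are connected, and there are two orbits of nodes. Each side of each edge contains an infinite part, so ends are distinguished. By Lemma 6, both splittings are factorisations. Hence, for every $n$,

$$(G,\Gamma)\to(G_n,\Gamma_n)\to(G_{n-1},\Gamma_{n-1})\to\dots\to(G_1,\Gamma_1)$$

gives the first $n$ steps of a process of splittings. ∎

The example also works if each factor is given its full automorphism group. In $G_n$ with $n\ge2$, the blue edges are those in no triangle, and the apex is the only cutvertex of its cone. So the second splitting is invariant under $\operatorname{Aut}(G_n)$.

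**The error in [HM].** In the proof of [HM, Theorem 4.11], inequality (5) bounds the number of node orbits of a tree in terms of its compression. It rests on the claim that $\sum(d(v)-1)$, summed over the quotient graph, increases when an orbit of compressible edges is contracted. In fact this sum decreases, and compression can remove arbitrarily long paths from the quotient graph.

## References

- **[DD]** W. Dicks and M. J. Dunwoody, *Groups Acting on Graphs*, Cambridge University Press, 1989.
- **[GL]** V. Guirardel and G. Levitt, Deformation spaces of trees, *Groups Geom. Dyn.* 1 (2007), 135–181.
- **[HLMR]** M. Hamann, F. Lehner, B. Miraftab and T. Rühmann, A Stallings type theorem for quasi-transitive graphs, *J. Combin. Theory Ser. B* 157 (2022), 40–69; arXiv:1812.06312. Theorem numbers are as cited in [HM].
- **[HM]** M. Hamann and B. Miraftab, Two characterisations of accessible quasi-transitive graphs, arXiv:2003.14203.
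- **[M]** J. P. MacManus, Relative accessibility for graphs, arXiv:2605.12629.
- **[Se]** J.-P. Serre, *Trees*, Springer, 1980.
- **[Sh]** S. Shepherd, Semistability of cubulated groups, arXiv:2203.11244.
- **[Tr]** V. I. Trofimov, Automorphism groups of graphs as topological groups, *Math. Notes* 38 (1985), 717–720.
- **[TW]** C. Thomassen and W. Woess, Vertex-transitive graphs and accessibility, *J. Combin. Theory Ser. B* 58 (1993), 248–268.
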